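# A sum rule for the intrinsic CP phase at DUNE in presence of unknown nonstandard interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The Dirac phase $\delta$ is the main target of the Deep Underground Neutrino Experiment (DUNE). Matter produces a CP asymmetry even for $\delta=0,\pi$, and nonstandard interactions (NSI) change it by an unknown amount. We construct a linear combination of six appearance probabilities at a single baseline that returns $\sin\delta$ without knowledge of the NSI. It uses the first two oscillation maxima and the minimum between them. At second order in $\theta_{13}$, $\Delta m^2_{21}/\Delta m^2_{31}$ and the NSI, it holds for every $\delta$, for arbitrary complex NSI, and to all orders in the matter potential. We show that the maxima alone cannot achieve this, and we compute the leading corrections. For benchmark ranges of $\varepsilon_{e\mu}$ and $\varepsilon_{e\tau}$, the largest fake value of $\sin\delta$, at linear order in the NSI, is 0.06. The corresponding values are 0.45 for the asymmetry at the second maximum and 0.16 for the combination of DUNE with Hyper-Kamiokande. All results are analytic and at the probability level.

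## 1 Introduction

Long baseline experiments search for leptonic CP violation through the asymmetry $\Delta P^{CP}_{\mu e}=P_{\mu e}-\bar P_{\mu e}$. This has an intrinsic part, due to $\delta$, and an extrinsic or fake part, due to matter. With standard interactions (SI) the fake part can be calculated. With NSI [1] it depends on eight further real parameters.

Several ways of separating the two parts are known for SI. Arafune, Koike and Sato [2] proposed, at first order in the matter potential, to use either the different energy envelopes of the two parts or two baselines at equal $L/E$. Bernabéu and Segarra [3] found an energy near the second maximum of DUNE at which the SI matter term vanishes.

For NSI, the second order probability is given in [4, 5], and its behaviour at the first two maxima is studied in [6]. Liao, Marfatia and Whisnant [5] showed by counting parameters that two values of $L/E$ cannot fix $\delta$ when both $\varepsilon_{e\mu}$ and $\varepsilon_{e\tau}$ are present. Tests of T violation using several baselines are developed in [7].

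Two recent works are closest to ours. Banerjee, Rout, Patra and Mehta [8] studied $\Delta P^{CP}_{\mu e}(\delta)-\Delta P^{CP}_{\mu e}(0)$. For fixed real NSI, they found that it approximately isolates the intrinsic effect at the second maximum for $|\delta|\lesssim20^\circ$. The subtracted term cannot be measured, so the NSI must be known. Cheng, Kelly, Knobbe and Machado [9] combined DUNE with Hyper-Kamiokande (HK) to cancel any matter effect at first order in density times baseline. Their method does not assume three flavors, but it needs two experiments and leaves the higher orders in the matter potential.

Here we work with three flavors and

- (a) show that data at the oscillation maxima, however many, do not determine $\delta$;
- (b) obtain a single-baseline sum rule from which unknown complex NSI cancel to all orders in the matter potential;
- (c) compute its corrections and compare them with those of the observables of [8, 9].

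The sum rule can be seen as a development of the envelope idea of [2]. We know of no earlier observable with property (b).

Section 2 derives the sum rule. Section 3 adapts it to DUNE, and Section 4 discusses its statistical error. Section 5 compares it with earlier observables, and Section 6 concludes. The longer derivations are in the appendices.

## 2 Theoretical Framework

We consider vector neutral current NSI in matter of constant density. Up to a multiple of the identity, the Hamiltonian multiplied by the baseline $L$ is

$$H(x)=x\,U\,\mathrm{diag}\left(-\tfrac{\alpha}{2},\tfrac{\alpha}{2},1\right)U^\dagger+V,\qquad V=A\left[\mathrm{diag}(1,0,0)+\varepsilon\right].\tag{1}$$

Here $U$ is the mixing matrix in the standard parametrization, $\varepsilon$ is Hermitian, and

$$x=\frac{\overline{\Delta m^2}L}{2E},\quad \overline{\Delta m^2}=\frac{\Delta m^2_{31}+\Delta m^2_{32}}{2},\quad \alpha=\frac{\Delta m^2_{21}}{\overline{\Delta m^2}},\quad A=\sqrt2G_FN_eL .$$

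We write $P(x)=|(e^{-iH(x)})_{e\mu}|^2$. The antineutrino Hamiltonian is $-H(-x)^*$, so that, exactly,

$$P_{\mu e}=P(x),\qquad \bar P_{\mu e}=P(-x).\tag{2}$$

The Jarlskog invariant is $J=J_r\sin\delta$, with $J_r=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2$.

We take the mass ordering as known and quote numbers for normal ordering, using Table 1. For inverted ordering the formulae hold with $\alpha<0$ and with neutrinos at $x<0$.

| Quantity | Value |
|---|---|
| $\theta_{12},\ \theta_{13},\ \theta_{23}$ | $33.68^\circ,\ 8.52^\circ,\ 48.5^\circ$ |
| $\Delta m^2_{21},\ \Delta m^2_{31}$ (eV$^2$) | $7.49\times10^{-5},\ 2.534\times10^{-3}$ |
| $L,\ \rho$ | 1300 km, 2.848 g/cm$^3$ |
| $\alpha,\ J_r,\ A$ | $0.0300,\ 0.0332,\ 0.713$ |
| Bounds on $\lvert\varepsilon_{e\mu}\rvert,\ \lvert\varepsilon_{e\tau}\rvert,\ \lvert\varepsilon_{ee}\rvert$ | $0.12,\ 0.16,\ 0.20$ |

*Table 1. Benchmark values, following [8]. The NSI bounds are the largest moduli in the $2\sigma$ ranges listed there. We leave the phases free.*

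### 2.1 A review of $P_{\mu e}$ with complex NSI

We count $s_{13}$, $\alpha$ and the entries of $\varepsilon$ as quantities of order $\lambda$, and make no expansion in $A$. A tilde denotes the basis rotated by $\theta_{23}$, so that

$$\tilde\varepsilon_{e\mu}=c_{23}\varepsilon_{e\mu}-s_{23}\varepsilon_{e\tau},\qquad \tilde\varepsilon_{e\tau}=s_{23}\varepsilon_{e\mu}+c_{23}\varepsilon_{e\tau}.$$

Put $a=A/2$, $z=x-A$ and $q=\alpha s_{12}c_{12}$. After subtracting $a$ times the identity, $\tilde H$ has the diagonal $(a,-a,z+a)$ at order $\lambda^0$. At order $\lambda$,

$$\tilde H_{e\mu}=qx+A\tilde\varepsilon_{e\mu},\qquad \tilde H_{e\tau}=s_{13}e^{-i\delta}x+A\tilde\varepsilon_{e\tau}.$$

Let $e[d,d']=(e^{-id}-e^{-id'})/(d-d')$. First order perturbation theory gives the appearance amplitude as

$$F=c_{23}\tilde H_{e\mu}\,e[a,-a]+s_{23}\tilde H_{e\tau}\,e[a,z+a].$$

We rearrange this as

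$$F=g_1z+g_0+\Big(h+\frac{\beta}{z}\Big)W(z),\qquad W(z)=e^{-ia}\left(e^{-iz}-1\right),\tag{3}$$

where

$$g_1=-ic_{23}\,q\,\frac{\sin a}{a},\qquad g_0=-2ic_{23}(q+\tilde\varepsilon_{e\mu})\sin a,$$

$$h=s_{13}s_{23}e^{-i\delta},\qquad \beta=A(h+s_{23}\tilde\varepsilon_{e\tau}).\tag{4}$$

Then $P=|F|^2+O(\lambda^3)$. This is the second order formula of [4, 5]. It contains the three terms kept in [8], together with those of order $\alpha^2$, $\alpha\varepsilon$ and $\varepsilon^2$. The NSI appear only in $g_0$ and $\beta$.

### 2.2 Degeneracy at the oscillation maxima

By the oscillation maxima we mean the points $x=\pm\pi,\pm3\pi,\dots$. At all of them $W$ has the same value, $K=-2\cos a$. Hence

$$F=g_1z+(g_0+Kh)+\frac{K\beta}{z}.\tag{5}$$

Choose any $\delta'$ and put $d=s_{13}(e^{-i\delta}-e^{-i\delta'})$. The replacement

$$\delta\to\delta',\qquad \tilde\varepsilon_{e\tau}\to\tilde\varepsilon_{e\tau}+d,\qquad \tilde\varepsilon_{e\mu}\to\tilde\varepsilon_{e\mu}-i\,d\tan\theta_{23}\cot a\tag{6}$$

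leaves $g_1$, $\beta$ and $g_0+Kh$ unchanged. It therefore preserves the amplitude at every maximum at once, for neutrinos and antineutrinos. This strengthens the counting argument of [5], since adding further maxima does not help.

For example, SI with $\delta=\pm20^\circ$ is reproduced at all maxima by $\delta'=0$ with $|\varepsilon_{e\mu}|=0.11$ and $|\varepsilon_{e\tau}|=0.12$. Both values are within Table 1. The extraction proposed in [8] for $|\delta|\lesssim20^\circ$ thus does not extend to unknown complex NSI.

### 2.3 Extraction of the CP phase with unknown NSI

The missing information lies at the minima $z=\pm2\pi$, where $W=0$ and $F=g_1z+g_0$. With $v=A/x$, define the weighted asymmetry

$$D(x)=(1-v)^2P_{\mu e}(x)-(1+v)^2\bar P_{\mu e}(x),$$

and the observable

$$\Sigma=3D(3\pi)-D(\pi)-4\left[P_{\mu e}(2\pi+A)-\bar P_{\mu e}(2\pi-A)\right].\tag{7}$$

Our main result is the sum rule

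$$\boxed{\ \Sigma=-\frac{64\pi\alpha}{A}\left[J_r\sin A\,\sin\delta+\alpha\,c_{23}^2\sin^22\theta_{12}\sin^2\frac A2\right]+O(\lambda^3).\ }\tag{8}$$

No NSI parameter appears in the leading term.

To derive it, introduce the third divided difference on the four maxima $x=\pm\pi,\pm3\pi$,

$$\mathcal D[f]=\frac{f(3\pi)-f(-3\pi)}{48\pi^3}-\frac{f(\pi)-f(-\pi)}{16\pi^3}.$$

Direct substitution gives

$$\mathcal D[1]=\mathcal D[z]=\mathcal D[z^2]=0,\qquad \mathcal D[z^3]=1,\qquad \mathcal D[z^4]=-4A .$$

By Eq. (2), the definition (7) is the same as

$$\frac{\Sigma}{16\pi}=\mathcal D[z^2P]-\frac{P(A+2\pi)-P(A-2\pi)}{4\pi}.\tag{9}$$

Consider any amplitude that equals $Yz+X_++B/z$ at the four maxima and $Yz+X_0$ at the two minima, with arbitrary complex constants. At the maxima,

$$z^2P=|Y|^2z^4+2\,\mathrm{Re}(Y^*X_+)\,z^3+\text{(a quadratic in }z).$$

The first term of Eq. (9) is therefore $2\,\mathrm{Re}(Y^*X_+)-4A|Y|^2$. The difference quotient at the minima is $2\,\mathrm{Re}(Y^*X_0)$. Thus

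$$\frac{\Sigma}{16\pi}=2\,\mathrm{Re}\left[Y^*(X_+-X_0)\right]-4A|Y|^2 .\tag{10}$$

For the amplitude (3) we have $Y=g_1$ and $X_+-X_0=Kh$, so both $g_0$ and $\beta$ drop out. Finally,

$$2K\,\mathrm{Re}(g_1^*h)=-4\alpha J_r\frac{\sin A}{A}\sin\delta,\qquad A|g_1|^2=\frac{\alpha^2}{A}\,c_{23}^2\sin^22\theta_{12}\sin^2a,$$

where $c_{13}=1$ at this order. This proves Eq. (8).

We define the corresponding estimator of $\sin\delta$,

$$\mathcal S=-\frac{1}{J_r\sin A}\left[\frac{A\,\Sigma}{64\pi\alpha}+\alpha\,c_{23}^2\sin^22\theta_{12}\sin^2a\right].\tag{11}$$

Three features are worth noting.

1. **Only measurable probabilities enter.** No reference value at $\delta=0$ is required, and $\delta$ is unrestricted.

2. **The cancellation is not a linearization.** It includes the terms $|\varepsilon_{e\mu}|^2$, $|\varepsilon_{e\tau}|^2$ and $\varepsilon_{e\mu}\varepsilon_{e\tau}^*$, for any phases and any $A$.

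3. **The full phase can be recovered.** Let $\mathcal D_{x_0}$ be the third divided difference on the points $x_0+2\pi k$, $k=-2,-1,0,1$. At these points $W=-2ie^{-ix_0/2}\sin\frac{x_0-A}{2}$, and the same steps give

$$\mathcal D_{x_0}[z^2P]-\frac{P(A+2\pi)-P(A-2\pi)}{4\pi}=4\alpha J_r\frac{\sin a}{a}\sin\frac{x_0-A}{2}\cos\Big(\delta+\frac{x_0}{2}\Big)+4|g_1|^2(x_0-\pi-A).\tag{12}$$

Two distinct values of $x_0$ in $(A,2\pi)$ then fix $\delta$ modulo $2\pi$, with no $\delta\leftrightarrow\pi-\delta$ ambiguity.

### 2.4 Importance of higher order terms

We have computed the corrections in two complementary expansions, each including all eight NSI parameters.

Appendix A keeps $\theta_{13}$ exact and works to first order in both $V$ and $\alpha$. Let $\varepsilon_{ii}=(U^\dagger\varepsilon U)_{ii}$, and define

$$\eta=A\Big[\varepsilon_{33}-\frac{\varepsilon_{11}+\varepsilon_{22}}2\Big],\qquad \omega=\frac A2(\varepsilon_{22}-\varepsilon_{11}),\qquad r=\frac{s_{13}\tan\theta_{23}}{\sin2\theta_{12}}\simeq0.18 .$$

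The result is

$$\mathcal S=\mathcal S_{SI}+\eta\cos\delta+r\,(\omega+\eta\cos2\theta_{12}),\tag{13}$$

where $\mathcal S_{SI}\simeq\sin\delta+0.023(\cos\delta-1)$ does not depend on the NSI. The six NSI parameters that are off-diagonal in the mass basis cancel for any $\theta_{13}$.

Appendix B gives the complete $O(\lambda^3)$ term of $\Sigma$, to all orders in $A$. The terms left uncomputed are therefore of order $\lambda^4$ and also carry a factor $A^2$ or $\alpha^2$.

**The term $\eta\cos\delta$ cannot be avoided.** Switch on $\tilde\varepsilon_{\tau\tau}=\eta/A$, which agrees with the definition of $\eta$ at leading order. The third diagonal entry of $\tilde H$ becomes $z+a+\eta$. Choose $\tilde\varepsilon_{e\tau}=-s_{13}e^{-i\delta}(1-\eta/A)$, so that $s_{23}\tilde H_{e\tau}=h(z+\eta)$. The amplitude is then

$$F=g_1z+\left(g_0-he^{-ia}\right)+s_{13}s_{23}\,e^{-i(\delta+\eta)}e^{-i(z+a)}.\tag{14}$$

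Now vary $\delta$ and $\eta$ at fixed $\delta+\eta$, adjusting $\tilde\varepsilon_{e\mu}$ to keep the bracket constant. Both appearance spectra stay the same at all energies. For $\eta=O(\lambda)$, the terms omitted from Eq. (14) change only by $O(\lambda^3)$, so the probabilities agree through third order.

Take any function of the two spectra, linear or not, that returns $\sin\delta$ for all $\varepsilon_{e\mu}$ and $\varepsilon_{e\tau}$ at $\eta=0$. On this family it must return $\sin(\delta+\eta)$. No such observable can remove the term $\eta\cos\delta$ at this order.

This degeneracy is not exact. Appendix C shows, without any expansion, that the spectrum at one baseline determines $|J|$ for NSI of any size and any density profile. That argument uses analytic continuation, so it establishes uniqueness but does not provide a practical measurement.

## 3 Experimental details

For DUNE, $\Sigma$ is the weighted sum of the six probabilities in Table 2, and

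$$\mathcal S=-\frac{\Sigma+0.0116}{0.184}.$$

| Point | $E_\nu$ (GeV) | Weight of $P_{\mu e}$ | $E_{\bar\nu}$ (GeV) | Weight of $\bar P_{\mu e}$ |
|---|---|---|---|---|
| First maximum | 2.62 | $-0.598$ | 2.62 | $+1.505$ |
| Minimum | 1.18 | $-4$ | 1.48 | $+4$ |
| Second maximum | 0.87 | $+2.563$ | 0.87 | $-3.471$ |

*Table 2. Energies and weights of the sum rule.*

All six energies lie in the range covered by the 120 GeV and 8 GeV beams considered in [8]. An error in the matter density acts like $\varepsilon_{ee}$. By Eq. (13), a 2% error changes $\mathcal S$ by less than 0.01.

## 4 Statistical Analysis

The cancellation does not require perfect energy resolution. Expanding the square of Eq. (3) gives

$$P=|g_1|^2z^2+T_s\sin\delta+T_c\cos\delta+\sum_{j=1}^{7}k_jf_j ,\tag{15}$$

where

$$T_s\sin\delta+T_c\cos\delta=4\alpha J_r\frac{\sin a}{a}\,z\sin\frac z2\,\cos\Big(\delta+\frac x2\Big),$$

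$$f_j\in\Big\{1,\ z,\ \cos z,\ \sin z,\ \frac{\sin z}{z},\ \frac{1-\cos z}{z},\ \frac{1-\cos z}{z^2}\Big\}.$$

The NSI enter only through the seven real coefficients $k_j$.

Let $N$ be the vector of background-subtracted counts, with covariance $C$. Its mean is $RP$, where the linear map $R$ contains the fluxes, cross sections and energy migration. Put

$$y=C^{-1/2}\left(N-|g_1|^2Rz^2\right),\qquad t=C^{-1/2}RT_s .$$

Let $Q$ be the orthogonal projector that removes $C^{-1/2}RT_c$ and the seven vectors $C^{-1/2}Rf_j$. By Eq. (15), the mean of $Qy$ is $Qt\sin\delta$. Whenever $Qt\ne0$, the estimator

$$\hat{\mathcal S}=\frac{t^TQy}{t^TQt},\qquad \mathrm{Var}\,\hat{\mathcal S}=\frac1{t^TQt},\tag{16}$$

is therefore unbiased at this order for all NSI. Equation (8) shows that $Qt\neq0$ for an ideal detector. The higher order corrections depend on the weights, and those quoted in this paper refer to the six-point rule.

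The statistical cost of the cancellation can be seen in a simple limit. Take Poisson errors, equal exposure at the six points, no background, $\delta=0$ and $A\to0$. The probabilities at the two maxima and the minimum are $P_I=0.050$, $P_{II}=0.057$ and $P_{\min}=0.0033$. Relative to the second-maximum estimator $\mathcal S_{II}$ defined in Section 5.1,

$$\frac{\sigma(\mathcal S)}{\sigma(\mathcal S_{II})}=\frac38\sqrt{9+\frac{P_I+16P_{\min}}{P_{II}}}\simeq1.23 .$$

Backgrounds and migration into the minimum will raise this ratio.

## 5 Sensitivity Analysis

We now compare the fake signals that NSI induce in three estimators of $\sin\delta$. Upper and lower signs refer to $\delta=0$ and $\delta=\pi$.

With $b=\beta/A$, the expansion of Eq. (5) in $A$ is

$$F=\left(-ic_{23}qx-2h\right)-A\Big(ic_{23}\tilde\varepsilon_{e\mu}+\frac{2b}{x}\Big)+A^2\Big(\frac{ic_{23}qx}{24}+\frac h4-\frac{2b}{x^2}\Big)+\dots$$

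For real $h$, the asymmetry at a maximum is then

$$\Delta P^{CP}_{\mu e}=4A\Big[c_{23}^2\,qx\,\mathrm{Re}\,\tilde\varepsilon_{e\mu}+\frac{4h\,\mathrm{Re}\,b}{x}\Big]-\frac{8A^2c_{23}}{x}\,\mathrm{Im}\left[(q+\tilde\varepsilon_{e\mu})b^*\right]+O(A^3).\tag{17}$$

Since $\varepsilon_{ee}$ rescales the standard potential, it is included by the replacement $b\to b+h\varepsilon_{ee}$.

### 5.1 Fake CP violation at the second maximum

The estimator at the second maximum is $\mathcal S_{II}=-\Delta P^{CP}_{\mu e}(3\pi)/(24\pi\alpha J_r)$. By Eq. (17), NSI shift it by

$$-\frac{A\,\mathrm{Re}\,\tilde\varepsilon_{e\mu}}{2s_{13}\tan\theta_{23}}-\frac{2A\tan\theta_{23}}{9\pi^2q}\left(s_{13}\varepsilon_{ee}\pm\mathrm{Re}\,\tilde\varepsilon_{e\tau}\right).\tag{18}$$

This is also the error in the observable of [8], in the same normalization, when the NSI are unknown and the subtraction is made with SI.

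### 5.2 Fake CP violation with two baselines

The combination used in [2, 9], taken at the first maximum and normalized to $\sin\delta$, is

$$\mathcal S_{2L}=-\frac{A\,\Delta P^{CP}_{\rm HK}-A_H\,\Delta P^{CP}_{\rm DUNE}}{8\pi\alpha J_r\,(A-A_H)} .$$

Here $A_H=0.148$, for 295 km and 2.6 g/cm$^3$. The combination cancels the first term of Eq. (17) and replaces $A^2$ by $-AA_H$ in the second. To leading order it leaves

$$\mathcal S_{2L}=-\frac{AA_H}{\pi^2q\,s_{13}}\,\mathrm{Im}\left[(q+\tilde\varepsilon_{e\mu})(\pm s_{13}+\tilde\varepsilon_{e\tau}^*)\right].\tag{19}$$

The prefactor has magnitude 5.2. This fake signal is of order $\lambda^0$, although the vacuum asymmetry vanishes. All terms of that order cancel in $\mathcal S$.

### 5.3 Comparison

Table 3 evaluates Eqs. (13), (18) and (19).

| Estimator | $\delta$ | $\varepsilon_{e\mu}$ | $\varepsilon_{e\tau}$ | $\varepsilon_{ee}$ | Largest shift, $\varepsilon_{ee}=0$ | Largest shift |
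|---|---|---|---|---|---|---|
| $\mathcal S_{II}$ | $0$ | $-2.39$ Re | $+0.73$ Re | $-0.19$ | 0.40 | 0.44 |
| | $\pi$ | $-0.43$ Re | $+2.46$ Re | $-0.19$ | 0.45 | 0.48 |
| $\mathcal S_{2L}$ | $0$ | $-0.46$ Im | $+0.63$ Im | 0 | 0.16 | 0.16 |
| | $\pi$ | $+0.57$ Im | $-0.53$ Im | 0 | 0.15 | 0.15 |
| $\mathcal S$ | $0$ | $+0.33$ Re | $+0.14$ Re | $-0.38$ | 0.06 | 0.14 |
| | $\pi$ | $+0.29$ Re | $+0.10$ Re | $+0.29$ | 0.05 | 0.11 |

*Table 3. Coefficients of the real or imaginary part of each NSI parameter in the fake $\sin\delta$, at linear order in the NSI and leading order in the matter potential. The last two columns give the maxima over the ranges of Table 1.*

The main points of the comparison are as follows.

- **Flavor-changing NSI.** The sum rule reduces the fake signal by a factor of about seven relative to the second maximum. Relative to the two-baseline combination the factor is about 2.5, with only one experiment.

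- **Further terms.** Over the same ranges, the remaining third order terms of Appendix B add at most about 0.01 to the shift of $\mathcal S$ for $\varepsilon_{ee}=0$, and about 0.06 otherwise. The bilinear term in Eq. (19) can reach 0.10. For example, $\delta=0$, $\varepsilon_{e\mu}=0.12$ and $\varepsilon_{e\tau}=0.16\,i$ shift $\mathcal S_{2L}$ by 0.20 and $\mathcal S$ by 0.04.

- **Where the sum rule is weaker.** $\mathcal S$ responds more strongly to $\varepsilon_{ee}$ than the other two estimators. It also responds to $\mathrm{Re}\,\varepsilon_{\mu\tau}$, which is zero in the benchmark, with a coefficient of magnitude close to one. Both effects come mainly from the unavoidable term $\eta\cos\delta$. For purely real NSI, $\mathcal S_{2L}$ has no fake term at the order shown.

The advantages of the two methods can be combined. Suppose that two experiments, with potentials $A_1\ne A_2$ and the same matter composition, both cover the first two maxima. Define

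$$\mathcal S_{12}=\frac{A_2\mathcal S_1-A_1\mathcal S_2}{A_2-A_1}.\tag{20}$$

With exact probabilities, $\mathcal S$ is analytic in $A$ near $A=0$, and its value at $A=0$ is proportional to $J$. Equation (20) removes the term linear in $A$ exactly, including $\eta$ and $\omega$. By Eq. (8), all higher powers of $A$ vanish at order $\lambda^0$. The fake signal in $\mathcal S_{12}$ is therefore $O(A_1A_2\lambda)$ for all eight NSI parameters. This is one order in $\lambda$ smaller than Eq. (19).

## 6 Conclusion

When the NSI are unknown, the second oscillation maximum does not isolate the intrinsic CP phase, because Eq. (6) trades $\delta$ for NSI at all maxima simultaneously. Adding the intervening minimum removes this degeneracy. The sum rule (8) gives $\sin\delta$ from six probabilities at DUNE alone. At second order in the small parameters it holds for every $\delta$, for arbitrary complex NSI, and to all orders in the matter potential. Its leading correction is a shift of $\delta$ by one real combination of NSI parameters, which no observable of this kind can avoid at that order.

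We have assumed three flavors, vector NSI, constant density and a known mass ordering, so the method is less general than that of [9]. We have not bounded the remaining fourth order terms numerically, and we claim no discovery significance. The latter requires evaluating Eq. (16) with the DUNE response and systematic uncertainties.

## Appendix A: First order in the matter potential

Work in the mass basis. Add a multiple of the identity to $V$ so that its diagonal is $(-\bar\omega,\bar\omega,\bar\eta-a)$. From Eq. (1),

$$\bar\eta=\eta+\tfrac32As_{13}^2,\qquad \bar\omega=\omega-a\,c_{13}^2\cos2\theta_{12}.$$

Put $u_i=U_{ei}U^*_{\mu i}$, so that $u_1+u_2+u_3=0$. Let $\varphi=\alpha x/2$ and

$$m=u_1-u_2=-c_{13}c_{23}\sin2\theta_{12}-u_3\cos2\theta_{12}.$$

The diagonal part of $H$ gives the amplitude

$$u_3\left[e^{-i(x+\bar\eta-a)}-\cos(\varphi+\bar\omega)\right]+im\sin(\varphi+\bar\omega).$$

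To first order in each of $\alpha$ and $V$, this has the form required for Eq. (10), with

$$Y=\frac\alpha2\left(im+\bar\omega u_3\right),\qquad X_+-X_0=-2u_3(1-i\bar\eta).$$

The off-diagonal entries of $V$ multiply $e[-\varphi,\varphi]$ and $e[\mp\varphi,x]$. These terms are already of first order in $V$, so they can be evaluated at $x=n\pi$. Up to $O(\alpha^2)$,

$$e[-\varphi,\varphi]=-i,\qquad e[\mp\varphi,x]=\frac{(-1)^n-1}{x}\Big(1\mp\frac\alpha2\Big)\mp\frac{i\alpha}2 .$$

They add a constant common to all six points and a $1/x$ term at the maxima only. Neither affects Eq. (10).

Using $m^*u_3=-2J_re^{-i\delta}-|u_3|^2\cos2\theta_{12}$ and $|u_3|^2=2rJ_r$, we obtain

$$\Sigma=-64\pi\alpha J_r\left[\sin\delta+\bar\eta\cos\delta+r(\bar\omega+\bar\eta\cos2\theta_{12})\right]+O(\alpha^2,A^2).$$

Separating the SI and NSI parts gives Eq. (13).

## Appendix B: The complete third order term

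Let $\kappa=\alpha\cos2\theta_{12}$ and $\ell=\cot a-1/a$, and define

$$\nu=a(\varepsilon_{ee}-\tilde\varepsilon_{\mu\mu}-\kappa),\qquad \eta=A\Big[\tilde\varepsilon_{\tau\tau}-\frac{\varepsilon_{ee}+\tilde\varepsilon_{\mu\mu}}{2}\Big],\qquad \zeta=\nu-\eta .$$

This $\eta$ equals that of Section 2.4 up to $O(\lambda^2)$.

Through order $\lambda$, the diagonal of $\tilde H$ can be taken as $(p,-p,\xi)$, with

$$p=a+\nu-\frac{\kappa z}{2},\qquad \xi=z+a+\eta .$$

Through order $\lambda^2$, $\tilde H_{e\mu}$ is unchanged, and $s_{23}\tilde H_{e\tau}=h(\xi-p)+\beta$ up to a constant of order $\lambda^2$.

Second order perturbation theory adds to the amplitude

$$\left(c_{23}\tilde H_{e\tau}\tilde H_{\tau\mu}+s_{23}\tilde H_{e\mu}\tilde H_{\mu\tau}\right)T,\qquad T=\frac1x\Big(\frac Wz+i\,\frac{\sin a}{a}\Big),$$

where $T$ is the second divided difference $e[a,-a,z+a]$. The part of the prefactor proportional to $x$ only shifts $\beta$ and $g_0$. The constant part is

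$$n_0=A^2\left(c_{23}\tilde\varepsilon_{e\tau}\tilde\varepsilon^*_{\mu\tau}+s_{23}\tilde\varepsilon_{e\mu}\tilde\varepsilon_{\mu\tau}\right).$$

To first order in $\lambda$ we also have

$$e^{-i\xi}-e^{-ip}=(1-i\eta)W+ie^{-ia}\Big(\zeta-\frac{\kappa z}2\Big),\qquad \frac1{\xi-p}=\frac1z\Big(1-\frac\kappa2+\frac\zeta z\Big),$$

$$\frac{\sin p}{p}=\frac{\sin a}{a}\Big[1+\ell\Big(\nu-\frac{\kappa z}{2}\Big)\Big].$$

The amplitude through order $\lambda^2$ is therefore

$$F=g_1'z+g_0'+\Big[h(1-i\eta)+\frac{\beta'}z\Big]W+g_2z^2+\zeta\beta\Big(\frac{ie^{-ia}}z+\frac W{z^2}\Big)+n_0T,$$

with

$$g_1'=g_1(1+\ell\nu)-\frac\kappa2\left(\ell g_0+ihe^{-ia}\right),\qquad g_2=-\frac\kappa2\,\ell g_1 .$$

The constants $g_0'$ and $\beta'$ cancel by Eq. (10), so their values are not needed.

We insert this amplitude in Eq. (9). With $\Pi=(\pi^2-A^2)(9\pi^2-A^2)$, the additional divided differences are

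$$\mathcal D[z^5]=10(\pi^2+A^2),\qquad \mathcal D[1/z]=-\frac1\Pi,\qquad \mathcal D[1/x]=-\frac1{9\pi^4}.$$

Writing $\gamma=-2ic_{23}\tilde\varepsilon_{e\mu}\sin a$ and $w=As_{23}\tilde\varepsilon_{e\tau}$, we find

$$\begin{aligned}\frac\Sigma{16\pi}={}&2K\,\mathrm{Re}\left[g_1'^*h(1-i\eta)\right]-4A|g_1'|^2\\&+2\,\mathrm{Re}\left\{g_2^*\left[(6\pi^2+10A^2)g_1-4A(g_0+Kh)+K\beta\right]\right\}\\&-2\zeta\left[\frac{K^2|\beta|^2}{\Pi}+\frac{\mathrm{Re}(ie^{-ia}g_0^*\beta)}{4\pi^2}\right]\\&+2\,\mathrm{Re}\left\{n_0\left[\frac{2e^{ia}(Kw-A\gamma)^*}{9\pi^4}-\frac{i\gamma^*\sin a}{a(4\pi^2-A^2)}\right]\right\}+O(\lambda^4).\end{aligned}\tag{21}$$

Corrections to $\mathcal S$ follow on dividing by $-4\alpha J_r\sin A/A=-3.65\times10^{-3}$. The term in $\eta$ gives $\eta\cos\delta$, in agreement with Eq. (13). Every other NSI-dependent term is $O(A^2)$.

For $\delta=0,\pi$ and the ranges of Table 1, we have $n_0=0$, $|\tilde\varepsilon_{e\mu}|,|\tilde\varepsilon_{e\tau}|\le0.2$, $|g_0|\le0.099$, $|\beta|\le0.186$ and $|\zeta|\le0.147$. The other NSI-dependent contributions to $\mathcal S$ are then bounded as follows.

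- The third line gives at most 0.05, and at most 0.002 if $\varepsilon_{ee}=0$.
- The term $\ell g_0$ in $g_1'$, through its interference with $h$, gives $0.036\,\mathrm{Im}(\tilde\varepsilon_{e\mu}e^{i\delta})$, which is below 0.008.
- The rest gives less than 0.004.

## Appendix C: The exact spectrum determines $|J|$

Let $V(t)$, $0\le t\le1$, be any integrable, energy-independent Hermitian potential along the path, and put $(\mu_1,\mu_2,\mu_3)=(-\alpha/2,\alpha/2,1)$.

The Dyson series shows that the amplitude $F(x)$ is an entire function of $x$. Hence so is $P(x)=F(x)F(x^*)^*$, and its values on any energy interval fix it for all $x$.

In the mass basis, pass to the interaction picture with respect to the diagonal part of $H$. The remaining Hamiltonian $H_I(t)$ is off-diagonal, with entries proportional to $e^{ix(\mu_i-\mu_j)t}$, and its norm does not depend on $x$. By the Riemann–Lebesgue lemma, $G(t)=\int_0^tH_I$ tends to zero uniformly in $t$ as $x\to\infty$. One integration by parts gives, for the evolution operator $S_I$,

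$$\|S_I(1)-1\|\le\sup_t\|G(t)\|\Big(1+\int_0^1\|H_I\|\,dt\Big)\to0 .$$

With $\phi_i=\int_0^1V_{ii}\,dt$, it follows that

$$P(x)-\Big|\sum_iu_i\,e^{-i(\mu_ix+\phi_i)}\Big|^2\to0 .$$

The three frequencies $|\mu_i-\mu_j|$ are distinct and nonzero. The asymptotic mean of $P$ is therefore $b_0=\sum_i|u_i|^2$, and the asymptotic mean of $P\,e^{i(\mu_i-\mu_j)x}$ has modulus $b_{ij}=|u_iu_j|$. Neither depends on $V$.

The $u_i$ form a unitarity triangle of area $|J|/2$, so its sides determine $|J|$ [10]. Heron's formula gives

$$J^2=b_{12}^2+b_{13}^2+b_{23}^2-\tfrac14b_0^2 .$$

Thus no such potential with $J=0$ can reproduce a spectrum with $J\neq0$ exactly on an energy interval.
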